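\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\begin{center}
{\LARGE\bf Compact K\"ahler fivefolds and sixfolds\\[6pt]
with nef cotangent bundle}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Qi Zhang conjectured in 1997 that $\chi(X,K_X)>0$ for every canonically polarized manifold $X$ with nef cotangent bundle, and he proved this up to dimension $4$. We prove the conjecture in dimension $5$. We also prove it in dimension $6$ when $X$ has Picard number one, or when $2c_2\cdot K_X^4>K_X^6$. Each case comes with an explicit lower bound. The proof compares the Riemann--Roch formula with the positivity of Schur numbers, due to Fulton--Lazarsfeld and Demailly--Peternell--Schneider, and with the Miyaoka--Yau inequality. In dimension $6$ these linear inequalities no longer determine the sign, and we supplement them with the Hodge--Riemann relations for the Miyaoka--Yau class.
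\end{abstract}

\section{Introduction}

Let $X$ be a connected compact K\"ahler manifold of dimension $n$. We put $c_i=c_i(\Omega^1_X)$ and $K=c_1$, and we identify cohomology classes of top degree with their integrals. The cotangent bundle is {\em nef} if the tautological quotient line bundle on $\mathbb P(\Omega^1_X)$ is nef. This holds for submanifolds of complex tori, for compact quotients of bounded symmetric domains, and more generally for K\"ahler manifolds of nonpositive bisectional curvature.

Our subject is the sign of $\chi(K_X):=\chi(X,K_X)=(-1)^n\chi(X,\mathcal O_X)$ for such manifolds.

\begin{conjecture}\label{conj}
Assume that $\Omega^1_X$ is nef.
\begin{itemize}
\item[\bf 1.] {\rm(Zhang \cite{Zh})} If $K_X$ is ample, then $\chi(K_X)>0$.
\item[\bf 2.] {\rm(Arapura--Maxim--Wang \cite{AMW})} In all cases, $\chi(K_X)\geq0$.\footnote{This is the case $p=n$ of their conjecture that $(-1)^{n-p}\chi(X,\Omega^p_X)\geq0$ for all $p$.}
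\end{itemize}
\end{conjecture}

Zhang proved the first assertion when $\Omega^1_X$ is globally generated. The inequality $\chi(K_X)\geq0$ is also known when $X$ has maximal Albanese dimension \cite{GL} or is K\"ahler hyperbolic \cite{Gr}. All these cases involve an infinite fundamental group. There are, however, simply connected manifolds with ample cotangent bundle in every dimension $n\geq2$, such as general complete intersections of high degree and codimension (\cite{BD}, \cite{Xi}).

Without further hypotheses, Conjecture~\ref{conj} was known for $n\leq4$ (\cite{Zh}; see also \cite{Li}, \cite{AMW}). The argument there combines the positivity of Schur polynomials with the Miyaoka--Yau inequality. We show that these two tools also settle the next dimension.

\begin{theorem}\label{five}
Let $X$ be a compact K\"ahler fivefold with nef cotangent bundle. Then
\[
\chi(K_X)\geq\frac{K^5}{51840}.
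\]
In particular, Conjecture~\ref{conj} holds for $n=5$.
\end{theorem}

For sixfolds they are not sufficient (Remark~\ref{limit}). By adding the Hodge--Riemann relations in degree $4$, we obtain the following.

\begin{theorem}\label{six}
Let $X$ be a projective sixfold with nef cotangent bundle and ample canonical bundle.
\begin{itemize}
\item[\bf 1.] If $X$ has Picard number one, or more generally if $c_2K^3$ is proportional to $K^5$ in $H^{10}(X,\mathbb Q)$, then
\[
\chi(K_X)\geq\frac{K^6}{4354560}>0.
\]
\item[\bf 2.] For any Picard number,
\[
\chi(K_X)\geq\frac{2c_2K^4-K^6}{10080}.
\]
\end{itemize}
\end{theorem}

Theorem~\ref{five} is proved as Corollary~\ref{cfive}, and Theorem~\ref{six} as Corollaries~\ref{csixb} and~\ref{csixa}. We do not settle Conjecture~\ref{conj} in full: our results say nothing for $n\geq7$, and they leave open the sixfolds described in Remark~\ref{left}.

The next lemma, which is standard, shows that the first assertion of the conjecture implies the second.

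\begin{lemma}\label{red}
Assume that $\Omega^1_X$ is nef. Then either $K_X$ is ample, or $K^n=0$ and $\chi(K_X)=0$.
\end{lemma}

\begin{proof}
The line bundle $K_X$ is nef, so $K^n\geq0$. If $K^n=0$, then all Chern numbers of $X$ vanish (\cite{DPS}; see Corollary~\ref{zero} below), and so does $\chi(K_X)$.

If $K^n>0$, then $K_X$ is big by \cite{DP}. Thus $X$ is Moishezon and K\"ahler, hence projective, and $K_X$ is semiample by the base point free theorem \cite[Thm.~3.3]{KM}. Suppose that $K_X$ is not ample. Then $K\cdot C=0$ for some curve $C$. Write $K_X\sim_{\mathbb Q}A+E$ with $A$ ample and $E$ effective. We have $E\cdot C<0$. For small rational $\varepsilon>0$, the pair $(X,\varepsilon E)$ is therefore klt and $K_X+\varepsilon E$ is not nef. The cone theorem \cite[Thm.~3.7]{KM} gives a nonconstant map $g\colon\mathbb P^1\to X$. But the nef bundle $g^*\Omega^1_X$ has no nonzero map to $\Omega^1_{\mathbb P^1}$, a contradiction.
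\end{proof}

We may thus assume that $K_X$ is ample in proving Theorem~\ref{five}.

\section{Schur numbers and the Riemann--Roch formula}

Let $x_1,\dots,x_n$ be the Chern roots of $\Omega^1_X$, and put $p_k=\sum_i x_i^k$. In particular $p_1=K$ and $p_2=K^2-2c_2$. For a partition $\mu=(\mu_1,\mu_2,\dots)$, put $p_\mu=\prod_j p_{\mu_j}$. Our reference for symmetric functions is \cite{Ma}.

\begin{definition}
For a partition $\lambda$ of $n$, the {\em Schur number} $s_\lambda$ is the integral over $X$ of the Schur function $s_\lambda(x_1,\dots,x_n)$.\footnote{With this convention $s_{1^n}=c_n$. The partitions used in \cite{FL} and \cite{DPS} are the conjugates of ours.}
\end{definition}

\begin{theorem}[{\cite{FL}, \cite[Thm.~2.5]{DPS}}]\label{schur}
If $X$ is compact K\"ahler and $\Omega^1_X$ is nef, then $s_\lambda\geq0$ for every partition $\lambda$ of $n$.
\end{theorem}

Chern numbers are expressed in terms of Schur numbers by the Frobenius formula \cite[I.7]{Ma}:
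\begin{equation}\label{frob}
p_\mu=\sum_\lambda\chi^\lambda(\mu)\,s_\lambda .
\end{equation}
Here $\chi^\lambda(\mu)$ is the value of the irreducible character of the symmetric group $S_n$ indexed by $\lambda$ at a permutation of cycle type $\mu$.

\begin{corollary}[\cite{DPS}]\label{zero}
If $\Omega^1_X$ is nef and $K^n=0$, then all Chern numbers of $X$ vanish.
\end{corollary}

\begin{proof}
For $\mu=1^n$, the coefficients in \eqref{frob} are degrees of characters, hence positive. So $K^n=0$ forces all $s_\lambda$ to vanish.
\end{proof}

The Hirzebruch--Riemann--Roch formula for $K_X$ reads
\[
\chi(K_X)=\int_X\prod_i\frac{x_i}{1-e^{-x_i}}
=\int_X\exp\Big(\frac{p_1}{2}-\frac{p_2}{24}+\frac{p_4}{2880}-\frac{p_6}{181440}+\cdots\Big).
\]
For $n=5$ it gives
\begin{equation}\label{rr5}
11520\,\chi(K_X)=3K^5-10K^3p_2+5Kp_2^2+2Kp_4,
\end{equation}
and for $n=6$ it gives
\begin{equation}\label{rr6}
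\begin{split}
2903040\,\chi(K_X)={}&63K^6-315K^4p_2+315K^2p_2^2+126K^2p_4\\
&-35p_2^3-42p_2p_4-16p_6 .
\end{split}
\end{equation}

\begin{definition}
The {\em Miyaoka--Yau class} of $X$ is
\[
D=2(n+1)c_2-nK^2=K^2-(n+1)p_2\in H^4(X,\mathbb Q).
\]
\end{definition}

\begin{lemma}\label{tables}
Each row of the following tables lists the coefficients of the indicated Chern number as a linear combination of Schur numbers. For $n=5$:
\[
\begin{array}{c|rrrrrrr}
 & s_5&s_{41}&s_{32}&s_{311}&s_{221}&s_{21^3}&s_{1^5}\\ \hline
K^5      &1&4&5&6&5&4&1\\
K^3p_2   &1&2&1&0&-1&-2&-1\\
Kp_2^2   &1&0&1&-2&1&0&1\\
Kp_4     &1&0&-1&0&1&0&-1\\ \hline
1440\,\chi(K_X)&0&-1&1&1&4&4&2\\
DK^3     &-5&-8&-1&6&11&16&7
\end{array}
\]
For $n=6$:
{\footnotesize
\[
\setlength{\arraycolsep}{3.5pt}
\begin{array}{c|rrrrrrrrrrr}
 &s_6&s_{51}&s_{42}&s_{411}&s_{33}&s_{321}&s_{222}&s_{31^3}&s_{2211}&s_{21^4}&s_{1^6}\\ \hline
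K^6      &1&5&9&10&5&16&5&10&9&5&1\\
K^4p_2   &1&3&3&2&1&0&-1&-2&-3&-3&-1\\
K^2p_2^2 &1&1&1&-2&1&0&1&-2&1&1&1\\
K^2p_4   &1&1&-1&0&-1&0&1&0&1&-1&-1\\
p_2^3    &1&-1&3&-2&-3&0&3&2&-3&1&-1\\
p_2p_4   &1&-1&1&0&-1&0&-1&0&1&-1&1\\
p_6      &1&-1&0&1&0&0&0&-1&0&1&-1\\ \hline
60480\,\chi(K_X)&2&-2&-7&-12&7&21&21&12&42&30&12\\
DK^4     &-6&-16&-12&-4&-2&16&12&24&30&26&8\\
D^2K^2   &36&12&16&-116&40&16&68&-60&100&96&64
\end{array}
\]}
\end{lemma}

\begin{proof}
By \eqref{frob}, the upper blocks are parts of the character tables of $S_5$ and $S_6$. The rows for $\chi(K_X)$ are obtained by substituting them in \eqref{rr5} and \eqref{rr6}, and dividing by $8$ and $48$ respectively. The remaining rows follow from $DK^3=K^5-6K^3p_2$ when $n=5$, and from
\[
DK^4=K^6-7K^4p_2,\qquad D^2K^2=K^6-14K^4p_2+49K^2p_2^2
\]
when $n=6$.
\end{proof}

The second part of Theorem~\ref{six} can already be read off.

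\begin{corollary}\label{csixb}
If $X$ is a compact K\"ahler sixfold with nef cotangent bundle, then $10080\,\chi(K_X)\geq 2c_2K^4-K^6$.
\end{corollary}

\begin{proof}
By Lemma~\ref{tables},
\begin{align*}
60480\,\chi(K_X)+6K^4p_2={}&8s_6+16s_{51}+11s_{42}+13s_{33}+21s_{321}\\
&+15s_{222}+24s_{2211}+12s_{21^4}+6s_{1^6}.
\end{align*}
The right-hand side is nonnegative by Theorem~\ref{schur}, and $-p_2=2c_2-K^2$.
\end{proof}

\section{The Miyaoka--Yau inequality}

Some of the coefficients of $\chi(K_X)$ in Lemma~\ref{tables} are negative. To absorb them we use the K\"ahler--Einstein metric, through the following result.

\begin{theorem}[\cite{Ya}]\label{yau}
If $K_X$ is ample and $n\geq2$, then $DK^{n-2}\geq0$. Equality holds only if $X$ is covered by the unit ball.
\end{theorem}

\begin{corollary}\label{cfive}
If $X$ is a compact K\"ahler fivefold with nef cotangent bundle, then $51840\,\chi(K_X)\geq K^5$. Moreover, $\chi(K_X)>0$ if and only if $K_X$ is ample.
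\end{corollary}

\begin{proof}
By Lemma~\ref{red}, it is enough to prove the inequality when $K_X$ is ample. Since $51840=36\cdot1440$, Lemma~\ref{tables} gives the identity
\[
51840\,\chi(K_X)=K^5+5DK^3+24s_5+36s_{32}+84s_{221}+60s_{21^3}+36s_{1^5}.
\]
Every term after $K^5$ is nonnegative, by Theorems~\ref{schur} and~\ref{yau}.
\end{proof}

In dimension $6$ the same procedure leaves one term of unknown sign.

\begin{corollary}\label{square}
If $X$ is a sixfold with nef cotangent bundle and ample canonical bundle, then
\[
1935360\,\chi(K_X)\geq\frac49\,K^6+3D^2K^2 .
\]
\end{corollary}

\begin{proof}
Since $1935360=32\cdot60480$, Lemma~\ref{tables} gives
\[
1935360\,\chi(K_X)=23DK^4+3D^2K^2+R,
\]
where
\begin{align*}
R={}&94s_6+268s_{51}+4s_{42}+56s_{411}+150s_{33}+256s_{321}\\
&+192s_{222}+12s_{31^3}+354s_{2211}+74s_{21^4}+8s_{1^6}.
\end{align*}
Each coefficient of $R$ is at least $4/9$ times the corresponding coefficient of $K^6$. Hence $R\geq\frac49K^6$ by Theorem~\ref{schur}. Finally, $DK^4\geq0$ by Theorem~\ref{yau}.
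\end{proof}

\begin{remark}\label{limit}
For $n=6$, the inequality $\chi(K_X)\geq0$ is not a formal consequence of $s_\lambda\geq0$ and $DK^4\geq0$. Indeed, assign the values $s_{411}=2$, $s_{321}=1$, and $s_\lambda=0$ for all other $\lambda$. The table then gives $DK^4=8$ and $60480\,\chi(K_X)=-3$.
\end{remark}

\section{Hodge--Riemann relations for the Miyaoka--Yau class}

In this section we bound $D^2K^2$ from below. The Hodge--Riemann relations were used in a similar way by Guan \cite{Gu} to bound $c_2^2$ on hyperk\"ahler fourfolds. We need the following case of them, together with the Lefschetz decomposition.

\begin{theorem}[{\cite[Ch.~6]{Vo}}]\label{HR}
Let $X$ be a projective sixfold, let $h$ be an ample class, and let $\alpha$ be a rational class of type $(2,2)$. There is a unique decomposition
\[
\alpha=ah^2+h\eta+\pi,
\]
where $a\in\mathbb Q$, and $\eta,\pi$ are rational classes of types $(1,1)$ and $(2,2)$ with $\eta h^5=0$ and $\pi h^3=0$. Moreover, $\pi^2h^2\geq0$, and $\eta^2h^4<0$ unless $\eta=0$.
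\end{theorem}

When $X$ is a sixfold with $K_X$ ample, we apply this with $h=K$ and write
\begin{equation}\label{lef}
c_2=aK^2+K\eta+\pi .
\end{equation}

\begin{corollary}\label{error}
If $X$ is a sixfold with nef cotangent bundle and ample canonical bundle, and $\eta$ is defined by \eqref{lef}, then
\[
4354560\,\chi(K_X)\geq K^6+1323\,\eta^2K^4 .
\]
\end{corollary}

\begin{proof}
We have
\[
D=14c_2-6K^2=(14a-6)K^2+14K\eta+14\pi .
\]
The cross terms in $D^2K^2$ vanish because $\eta K^5=0$ and $\pi K^3=0$. Therefore
\[
D^2K^2=(14a-6)^2K^6+196\,\eta^2K^4+196\,\pi^2K^2\geq196\,\eta^2K^4 .
\]
Insert this in Corollary~\ref{square} and multiply by $9/4$.
\end{proof}

This yields the first part of Theorem~\ref{six}.

\begin{corollary}\label{csixa}
Let $X$ be a sixfold with nef cotangent bundle and ample canonical bundle. If $X$ has Picard number one, or if $c_2K^3$ is proportional to $K^5$, then $4354560\,\chi(K_X)\geq K^6$.
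\end{corollary}

\begin{proof}
By Corollary~\ref{error}, it suffices to show that $\eta=0$. By the Lefschetz theorem on $(1,1)$-classes, $\eta$ is the class of a $\mathbb Q$-divisor. If the Picard number is one, then $\eta$ is a multiple of $K$, and $\eta K^5=0$ gives $\eta=0$.

In general, \eqref{lef} gives $c_2K^3=aK^5+\eta K^4$. If this class is proportional to $K^5$, then intersecting it with $\eta$ gives $\eta^2K^4=0$. So $\eta=0$ by Theorem~\ref{HR}.
\end{proof}

Since the lower bounds are proportional to the volume, they have the following consequence.

\begin{corollary}
Fix an integer $N$. The fivefolds with nef cotangent bundle, ample canonical bundle and $|\chi(X,\mathcal O_X)|\leq N$ form finitely many deformation types. The same holds for such sixfolds of Picard number one.
\end{corollary}

\begin{proof}
Corollaries~\ref{cfive} and~\ref{csixa} bound $K^n$ in terms of $N$. Canonically polarized manifolds of given dimension and bounded $K^n$ form a bounded family by \cite{KoM}.
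\end{proof}

\begin{remark}\label{left}
A sixfold violating Conjecture~\ref{conj} would have ample canonical bundle and Picard number at least $2$, and it would satisfy
\[
\frac37<\frac{c_2K^4}{K^6}\leq\frac12,\qquad -\eta^2K^4\geq\frac{K^6}{1323}.
\]
This follows from Lemma~\ref{red}, Theorem~\ref{yau} and Corollaries~\ref{csixb}, \ref{error} and~\ref{csixa}. The first inequality is strict because a ball quotient has $D=0$, so that Corollary~\ref{square} applies to it.
\end{remark}

{\small
\begin{thebibliography}{AMW}

\bibitem[AMW]{AMW} D.~Arapura, L.~Maxim, B.~Wang, {\em Hodge-theoretic variants of the Hopf and Singer conjectures}, arXiv:2310.14131.

\bibitem[BD]{BD} D.~Brotbek, L.~Darondeau, {\em Complete intersection varieties with ample cotangent bundles}, Invent. Math. {\bf 212} (2018), 913--940.

\bibitem[DP]{DP} J.-P.~Demailly, M.~P\u aun, {\em Numerical characterization of the K\"ahler cone of a compact K\"ahler manifold}, Ann. of Math. {\bf 159} (2004), 1247--1274.

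\bibitem[DPS]{DPS} J.-P.~Demailly, Th.~Peternell, M.~Schneider, {\em Compact complex manifolds with numerically effective tangent bundles}, J. Algebraic Geom. {\bf 3} (1994), 295--345.

\bibitem[FL]{FL} W.~Fulton, R.~Lazarsfeld, {\em Positive polynomials for ample vector bundles}, Ann. of Math. {\bf 118} (1983), 35--60.

\bibitem[GL]{GL} M.~Green, R.~Lazarsfeld, {\em Deformation theory, generic vanishing theorems, and some conjectures of Enriques, Catanese and Beauville}, Invent. Math. {\bf 90} (1987), 389--407.

\bibitem[Gr]{Gr} M.~Gromov, {\em K\"ahler hyperbolicity and $L_2$-Hodge theory}, J. Differential Geom. {\bf 33} (1991), 263--292.

\bibitem[Gu]{Gu} D.~Guan, {\em On the Betti numbers of irreducible compact hyperk\"ahler manifolds of complex dimension four}, Math. Res. Lett. {\bf 8} (2001), 663--669.

\bibitem[KoM]{KoM} J.~Koll\'ar, T.~Matsusaka, {\em Riemann--Roch type inequalities}, Amer. J. Math. {\bf 105} (1983), 229--252.

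\bibitem[KM]{KM} J.~Koll\'ar, S.~Mori, {\em Birational geometry of algebraic varieties}, Cambridge Univ. Press, 1998.

\bibitem[Li]{Li} P.~Li, {\em Characteristic numbers, Jiang subgroup and non-positive curvature}, arXiv:2205.04937.

\bibitem[Ma]{Ma} I.~G.~Macdonald, {\em Symmetric functions and Hall polynomials}, 2nd ed., Oxford Univ. Press, 1995.

\bibitem[Vo]{Vo} C.~Voisin, {\em Hodge theory and complex algebraic geometry I}, Cambridge Univ. Press, 2002.

\bibitem[Xi]{Xi} S.-Y.~Xie, {\em On the ampleness of the cotangent bundles of complete intersections}, Invent. Math. {\bf 212} (2018), 941--996.

\bibitem[Ya]{Ya} S.-T.~Yau, {\em Calabi's conjecture and some new results in algebraic geometry}, Proc. Nat. Acad. Sci. USA {\bf 74} (1977), 1798--1799.

\bibitem[Zh]{Zh} Q.~Zhang, {\em Global holomorphic one-forms on projective manifolds with ample canonical bundles}, J. Algebraic Geom. {\bf 6} (1997), 777--787.

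\end{thebibliography}}

\end{document}
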